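\documentclass[12pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\dt}{\otimes^{\mathbb L}}
\newcommand{\RHom}{\mathbf R\mathcal Hom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}

\title{Optimal Reider-type bounds on normal surfaces}
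\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Reider-type theorem for an arbitrary finite subscheme $Z$ of an arbitrary projective normal surface, in any characteristic. It strengthens the theorem of Larsen and Tenie. In the condition on curves, their global Bogomolov constant is replaced by the smaller of two numbers: a local invariant of $Z$ defined by lengths and multiplicities, and a Riemann--Roch defect of Weil divisors. The first gives the optimal Fujita-type threshold for each of its values and each length. The second gives the optimal threshold, for large length, on the blow-ups of any given $\QQ$-factorial surface. For the Du Bois variant of the dualizing sheaf we find the optimal threshold in terms of length and multiplicity alone.
\end{abstract}

\maketitle

\section{Introduction}

Fujita's conjecture \cite{Fu} predicts how many copies of an ample line bundle $H$ are needed to make $\omega_X\otimes H^{a}$ globally generated or very ample. On smooth complex surfaces the answer comes from Reider's theorem \cite{Re}, which Beltrametti and Sommese \cite{BS} extended to finite subschemes $Z$ of any length $l_Z$. If $L$ is nef, $L^2>4l_Z$, and $\omega_X\otimes L$ does not separate $Z$, then there is an effective divisor $D$ with
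$$L\cdot D-l_Z\le D^2<\tfrac12L\cdot D<l_Z.$$
Here we say that a sheaf $\FF$ \emph{separates} $Z$ if $H^0(\FF)\to H^0(\FF\otimes\OO_Z)$ is onto.

Larsen and Tenie \cite{LT} obtained a criterion on all projective normal surfaces, in all characteristics, even when $\omega_X$ is not invertible. It involves the constant $C_X$ in Langer's Bogomolov inequality \cite{La24}, to which every singular point of $X$ may contribute. Their lower bound on $L^2$ is quadratic in $l_Z$ and $C_X$, and their Fujita-type exponent grows like $\frac43l_Z$. The purpose of this paper is to find the correct constants in this generality.

\begin{remark}
Reider-type theorems on normal surfaces with a Cartier adjoint divisor were proved by Sakai \cite{Sa}, Ein--Lazarsfeld--Ma\c{s}ek \cite{ELM} and Kawachi--Ma\c{s}ek \cite{KM}. Higher order versions are due to Langer \cite{La98,La00} and Enokizono \cite{En1,En2}. For instance, \cite[Theorem 5.2]{En1} treats any $Z$ along which $K_X+L$ is Cartier, with a constant defined through exceptional cycles $A$ such that $\pi_*\OO(-A)\subset I_Z$. When $L$ is a line bundle, this hypothesis means that $X$ is Gorenstein along $Z$. For smooth surfaces in positive characteristic and $l_Z\le2$, Ye and Zhu \cite{YZ} give a criterion in which the Bogomolov constant affects only the bound on $L^2$.
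\end{remark}

To state our results, let $X$ be a projective normal surface over an algebraically closed field, with Mumford's intersection product. Let $B_X\ge0$ be Koseki's Bogomolov constant \cite{Ko} for the \emph{smooth} projective models of $X$. It is a birational invariant. It vanishes in characteristic zero, and also whenever these models are neither of general type nor quasi-elliptic of Kodaira dimension one. For a finite subscheme $W\subset X$, let $l_W$ be its length and $e(W)$ the sum of the Hilbert--Samuel multiplicities of the ideals $I_{W,x}$, $x\in W$.

\begin{definition}
For a finite subscheme $Z\subset X$, set
$$C_Z:=\max_{W\subset Z}\Big(\tfrac14e(W)-l_W\Big)\in\tfrac14\ZZ_{\ge0},$$
where $W$ runs over all subschemes of $Z$, including the empty one. For a Weil divisor $D$ on $X$, set
$$\beta(D):=\chi(\OO_X(D))+\chi(\OO_X(-D))-2\chi(\OO_X)-D^2,\qquad \beta_X:=\max_D\beta(D).$$
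\end{definition}

We will see that $0\le\beta_X\le C_X$, and that $\beta_X=0$ if $X$ is locally factorial or a local complete intersection.

\begin{theorem}\label{thm:main}
Let $X$ be a projective normal surface over an algebraically closed field, $Z\subset X$ a finite subscheme, and $L$ a nef line bundle with
$$L^2>4l_Z+4\min(C_X,\,C_Z+B_X).$$
Put $k:=l_Z+\min(C_Z,\beta_X)$. If $H^1(X,\omega_X\dt L\otimes I_Z)\ne0$, then there is an effective Weil divisor $D$ meeting $Z$ such that
\begin{equation}\label{eq:reider}
L\cdot D-k\le D^2<\tfrac12L\cdot D<k\qquad\text{and}\qquad 2L\cdot D<L^2.
\end{equation}
In particular, if $L\cdot C\ge2k$ for every curve $C$ meeting $Z$, then this cohomology group vanishes and $\omega_X\otimes L$ separates $Z$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} implies \cite[Theorem 1.2]{LT} for every admissible choice of $C_X$; see Remark \ref{rem:compare}. The condition on curves involves neither $C_X$ nor $B_X$. Since $C_Z$ is local, the theorem can be applied with no information on the singularities away from $Z$.
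\end{remark}

\begin{corollary}\label{cor:fujita}
Let $H$ be an ample line bundle on $X$. Then $\omega_X\otimes H^a$ separates $Z$ whenever
$$a>l_Z+\min(C_Z,\beta_X)+\frac1{H^2}\qquad\text{and}\qquad a^2H^2>4(l_Z+C_Z+B_X).$$
If $B_X=0$, the single inequality $a>l_Z+C_Z+1/H^2$ is enough.
\end{corollary}

The number $C_Z$ is easy to estimate. For $x\in Z$, let $l_x$ be the length of $Z$ at $x$ and $e_x$ the multiplicity of $X$ at $x$. Let $\gamma_x:=-K_x^2$, where $K_x$ is the part over $x$ of the relative canonical $\QQ$-divisor of the minimal resolution.

\begin{corollary}\label{cor:mult}
Suppose $B_X=0$, and let $H$ be an ample line bundle. Then $\omega_X\otimes H^a$ separates $Z$ whenever $a>\sum_{x\in Z}k_x+1/H^2$, where for each $x$ one may take any of the following values:
\begin{enumerate}
\item $k_x=l_x+\gamma_x/4$;
\item $k_x=\max(1,e_x/2)\,l_x$;
\item $k_x=\max(1,e_x/4)\,l_x$, if $x$ is a rational singularity or $Z$ is curvilinear at $x$.
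\end{enumerate}
\end{corollary}

Neither $C_Z$ nor $\beta_X$ can be replaced by a smaller constant in the thresholds above, in the following sense.

\begin{theorem}\label{thm:optimal}
Over any algebraically closed field, the following hold with ample line bundles $H$ of arbitrarily large self-intersection.
\begin{enumerate}
\item For every $l\ge1$ and $c\in\frac14\ZZ_{\ge0}$ there are a rational normal surface $X$ and a subscheme $Z$ with $l_Z=l$ and $C_Z=c$, such that $\omega_X\otimes H^a$ does not separate $Z$ for any integer $a<l+c$.
\item For every $l\ge1$ and even $e\ge4$ there are a rational normal surface $X$ and a set $Z$ of $l$ rational singularities of multiplicity $e$, such that $\omega_X\otimes H^a$ does not separate $Z$ for any integer $a<el/4$.
\item Every $\QQ$-factorial projective normal surface $X$ has a blow-up $X'$ at smooth points with the following property. For all sufficiently large $l$, if $a$ is the largest integer less than $l+\beta_X$, then $\omega_{X'}\otimes H^a$ fails to separate some subscheme of length $l$.
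\end{enumerate}
\end{theorem}

Blowing up smooth points changes none of $\beta_X$, $B_X$ and $\gamma_x$. Moreover $C_Z\le\sum_x\gamma_x/4$, so for large $l_Z$ the first inequality of Corollary \ref{cor:fujita} implies the second. Thus part (3) shows that $l+\beta_X$ is the exact threshold for large length and large volume on the blow-ups of $X$. This applies to every surface with rational singularities.

\begin{remark}
Our optimality statements concern the threshold for $a$. We make no claim when $a$ equals the threshold, and we do not claim that the hypothesis on $L^2$ is the best possible one. We also do not know whether Corollary \ref{cor:mult}(3) holds for non-curvilinear schemes at non-rational singularities. There, part (2) is optimal up to a factor of at most $2$.
\end{remark}

Over the complex numbers, Larsen and Tenie also study the subsheaf $\omega_X^{DB}\subset\omega_X$ dual to the Du Bois complex $\underline\Omega_X^0$. Their bounds then involve both $C_X$ and the length of $\mathcal H^1(\underline\Omega^0_X)$. Both can be eliminated, and in this case we obtain the exact dependence on the multiplicity for all singularities.

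\begin{theorem}\label{thm:DB}
Let $X$ be a projective normal complex surface, $Z\subset X$ a finite subscheme, and $k:=\sum_{x\in Z}e_xl_x$.
\begin{enumerate}
\item Let $L$ be a nef line bundle with $L^2>4k$. If $H^1(X,\omega_X^{DB}\dt L\otimes I_Z)\neq0$, then some effective divisor $D$ meeting $Z$ satisfies \eqref{eq:reider}.
\item If $H$ is an ample line bundle and $a>k+1/H^2$, then $\omega_X^{DB}\otimes H^a$ separates $Z$.
\item For all $e\ge2$ and $l\ge1$ there are examples, with $H^2$ arbitrarily large, in which $Z$ has length $l$ and is supported at one point of multiplicity $e$, and $\omega_X^{DB}\otimes H^{el-1}$ does not separate $Z$.
\end{enumerate}
\end{theorem}

The proofs use rank two sheaves, as in \cite{Re,La00}, in place of Bridgeland stability. A nonzero cohomology class gives a reflexive extension $E$ of $L\otimes I_T$ by $\OO_X$. As in the work of Artin and Verdier \cite{AV}, we pull $E$ back to a resolution and divide by torsion. The main point is that this increases the discriminant by at most $e(W)-4l_W$, where $W$ is cut out by the wedge products of local sections of $E$. In the situation of Theorem \ref{thm:main} this scheme lies in $Z$. Once $E$ is known to be unstable only rank one sheaves matter, which accounts for $\beta_X$. For $\omega_X^{DB}$ the scheme $T$ may be much longer than $Z$. The excess stays bounded under Frobenius pullback, however, and so disappears in the limit.

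\medskip\noindent\textbf{Outline of the paper.} Section \ref{sec:prelim} recalls the discriminant, estimates $C_Z$, and collects the facts we need about $\omega_X^{DB}$. Section \ref{sec:stability} studies the stability of the extensions $E$. Section \ref{sec:proofs} contains the proofs of the vanishing theorems, followed by the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Discriminants on normal surfaces}
Following \cite{La24}, the discriminant of a torsion-free sheaf $E$ of rank $r$ on $X$ is
$$\Delta(E):=c_1(E)^2-r\,c_1(E)\cdot K_X-2r\big(\chi(E)-r\chi(\OO_X)\big).$$
On a smooth surface this equals $2rc_2-(r-1)c_1^2$. For a line bundle $M$ we have $\chi(E\otimes M)-\chi(E)=c_1(E)\cdot M+\frac r2M\cdot(M-K_X)$, so $\Delta(E\otimes M)=\Delta(E)$. If $E$ is an extension of torsion-free sheaves $E_1,E_2$ of rank one, the definition gives
\begin{equation}\label{eq:add}
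\Delta(E)=2\Delta(E_1)+2\Delta(E_2)-\big(c_1(E_1)-c_1(E_2)\big)^2.
\end{equation}

We use two forms of Bogomolov's inequality for a rank $r$ sheaf that is slope semistable with respect to an ample line bundle. On $X$ one has $\Delta\ge-C_Xr^2$ \cite[Theorem 0.1]{La24}. On any smooth projective surface birational to $X$ one has $\Delta\ge-B_Xr^2$. The latter is classical in characteristic zero and is \cite[Theorem 1.1]{Ko} otherwise.

The Hodge index theorem holds for Mumford's product. In particular, suppose $N^2>0$ and $N$ has positive degree on an ample class. Then $N\cdot L>0$ for every nef $L$ with $L^2>0$.

For a Weil divisor $D$ we have
\begin{equation}\label{eq:beta}
\Delta(\OO_X(D))+\Delta(\OO_X(-D))=-2\beta(D).
\end{equation}
Hence $\beta(D)\le C_X$, and $\beta(D)$ is unchanged when a Cartier divisor is added to $D$. The numbers $\beta(D)$ have bounded denominators, so their maximum $\beta_X$ exists. If $b\colon X'\to X$ is the blow-up of a smooth point, then every Weil divisor on $X'$ differs from some $b^*D$ by a Cartier divisor, and $\chi(\OO_{X'}(b^*D))=\chi(\OO_X(D))$. Thus $\beta_{X'}=\beta_X$.

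\subsection{Estimates for the constant $C_Z$}
The constant $C_Z$ is a sum of contributions from the points of $Z$, and it does not increase when $Z$ is replaced by a subscheme. We write $\ell$ for the length of a module.

\begin{proposition}\label{prop:CZ}
Let $(R,\mm)$ be the local ring of $X$ at a closed point $x$, and let $J$ be an $\mm$-primary ideal.
\begin{enumerate}
\item $e(J)-4\ell(R/J)\le\gamma_x$.
\item $e(J)\le2e_x\,\ell(R/J)$.
\item If $R/J$ has a principal maximal ideal, or if $x$ is a rational singularity with $e_x\ge2$, then $e(J)\le e_x\,\ell(R/J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a resolution $Y\to\operatorname{Spec}R$ with $J\OO_Y=\OO_Y(-A)$. Then $-A$ is nef on the exceptional curves and $e(J)=-A^2$. A general element of $J$ gives a map $\OO_Y\to\OO_Y(-A)$ whose cokernel has support finite over $R$. Therefore $h^1(\OO_Y(-A))\le h^1(\OO_Y)$. The cohomology sequence of $A\subset Y$ now gives
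$$\ell(R/J)\ge\ell\big(R/H^0(\OO_Y(-A))\big)=\chi(\OO_A)+h^1(\OO_Y)-h^1(\OO_Y(-A))\ge-\tfrac12A\cdot(A+K_Y).$$
Let $K$ be the pullback of $K_x$ to $Y$. The class $K_Y-K$ is numerically an effective exceptional divisor, so $A\cdot K_Y\le A\cdot K$. By negative definiteness,
$$e(J)-4\ell(R/J)\le A^2+2A\cdot K=(A+K)^2-K^2\le\gamma_x.$$

(2) This is Lech's inequality \cite{Le} in dimension two.

(3) Put $l=\ell(R/J)$, and let $(u,v)$ be a minimal reduction of $\mm$. Since $R$ is Cohen--Macaulay, $\ell(R/(u,v))=e_x$. In the first case, one of $u,v$ divides the other in $R/J$. After changing generators we may assume $v\in J$. Then $(u^l,v)\subset J$, so $e(J)\le e(u^l,v)=le_x$.

In the second case, let $\qq$ be a minimal reduction of $J$. The Brian\c{c}on--Skoda theorem for rational singularities \cite{LiT} gives $J^2\subset\overline{\qq^2}\subset\qq$. Hence $J/\qq\subset\Hom(R/J,R/\qq)$. The socle of $R/\qq$ has the same length as that of $R/(u,v)$, which is at most $e_x-1$. So $\ell(J/\qq)\le(e_x-1)l$, and $e(J)=\ell(R/\qq)\le e_xl$.
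\end{proof}

By (2), smooth points and double points contribute nothing to $C_Z$.

\begin{example}
Let $X\subset\PP^3$ be the cone over a smooth complex plane curve of degree $d$. The value of $C_X$ found in \cite[Section 2.2]{LT} is $19/4$ for $d=3$ and has order $d^3$ in general. For a curvilinear scheme at the vertex we get $C_Z\le\max(0,d/4-1)\,l_Z$. Also $\beta_X=0$, by Corollary \ref{cor:lci} below.
\end{example}

\subsection{Du Bois complexes}\label{sec:DB}
Let $X$ be complex, and write $\mathbb D=\RHom(-,\omega_X)$. The object $\omega_X^{DB}:=\mathbb D(\underline\Omega_X^0)$ is a subsheaf of $\omega_X$; see \cite[Section 2.3]{LT}. Let $\pi\colon Y\to X$ be a log resolution that is an isomorphism over the smooth locus, with reduced exceptional divisor $\Sigma$. By \cite[Section 3]{KSS},
$$\pi_*\omega_Y\subset\pi_*\omega_Y(\Sigma)=\omega_X^{DB}\subset\omega_X.$$
Grauert--Riemenschneider vanishing and duality give $\mathbb D(\pi_*\omega_Y)=\mathbf R\pi_*\OO_Y$.

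\section{Stability of rank two extensions}\label{sec:stability}

\subsection{Extensions and divisors}
Fix a line bundle $L$ and a smooth open subset $j\colon U\hookrightarrow X$ with finite complement. A class $\xi\in H^1(U,L^{-1})$ defines an extension of $L|_U$ by $\OO_U$. Applying $j_*$ gives
\begin{equation}\label{eq:ext}
0\to\OO_X\to E_\xi\to L\otimes I_{T(\xi)}\to0,
\end{equation}
where $E_\xi$ is reflexive and $T(\xi)$ is finite. After trivializing $L$ near a point $x\notin U$, the class $\xi$ has a germ $\xi_x\in(R^1j_*\OO_U)_x=H^2_x(\OO_X)$. The ideal $I_{T(\xi),x}$ is the annihilator of $\xi_x$. By \eqref{eq:add},
\begin{equation}\label{eq:disc}
\Delta(E_\xi)=4l_{T(\xi)}-L^2.
\end{equation}
To a saturated rank one subsheaf $E_1\subset E_\xi$ we attach the class $N:=2c_1(E_1)-L$.

\begin{lemma}\label{lem:divisor}
Suppose that $\xi\ne0$, that $L$ is nef with $L^2>0$, and that $N\cdot L>0$. Then $N\sim L-2D$, where $D$ is a nonzero effective divisor passing through all points of $T(\xi)$. If moreover $N^2\ge L^2-4k$ for some real number $k$, then $D$ satisfies \eqref{eq:reider}, and in particular $k>0$.
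\end{lemma}

\begin{proof}
Since $c_1(E_1)\cdot L>0$, the sheaf $E_1$ is not contained in $\OO_X$. So $E_1\to L$ is nonzero. Over $U$ it is a map of line bundles, and we let $D$ be the closure of its zero divisor. The extension splits over $U\setminus D$. Hence $D\neq0$, and $\xi_x=0$ for $x\notin D$.

The inequality $N\cdot L>0$ says that $2L\cdot D<L^2$. If $L\cdot D>0$, the Hodge index theorem gives $D^2\le(L\cdot D)^2/L^2<\frac12L\cdot D$. If $L\cdot D=0$, it gives $D^2<0$. Finally, $N^2\ge L^2-4k$ is equivalent to $L\cdot D-k\le D^2$. Together these inequalities give $0\le\frac12L\cdot D<k$.
\end{proof}

\subsection{Passing to a resolution}
The following proposition is the source of the constant $C_Z$.

\begin{proposition}\label{prop:key}
Let $E$ be a reflexive sheaf of rank two on $X$ whose determinant $L$ is invertible. Define a finite subscheme $W$ by
$$\operatorname{im}\big(\textstyle\bigwedge^2E\to L\big)=L\otimes I_W.$$
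Then there are a projective resolution $\pi\colon Y\to X$ and a vector bundle $G$ on $Y$, agreeing with $X$ and $E$ over the smooth locus, such that
$$\Delta(G)\le\Delta(E)+e(W)-4l_W.$$
\end{proposition}

\begin{proof}
The sheaf $E$ is locally free on the smooth locus, so $W$ is supported at singular points. Let $Y$ be a resolution of the main component of the Grassmannian of rank two quotients of $E$, chosen to be an isomorphism over the smooth locus of $X$. Then $G:=\pi^*E/\text{torsion}$ is locally free. Its determinant is the image of $\bigwedge^2\pi^*E\to\pi^*L$. Thus $I_W\OO_Y=\OO_Y(-A)$ for an exceptional divisor $A$, and
$$\det G=\pi^*L(-A),\qquad A^2=-e(W).$$

Twisting $E$ by a line bundle changes neither $W$ nor the discriminants. So we may assume that $E$ is globally generated. Then $H^0(X,E)$ generates the rank two bundle $G$. By a dimension count, a general $\sigma\in H^0(X,E)$ has finitely many zeros as a section of $G$, and none of them lies on the exceptional curves. On $X$ it gives a sequence
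$$0\to\OO_X\xrightarrow{\ \sigma\ }E\xrightarrow{\ \sigma\wedge\ }L\otimes I_S\to0$$
with $S$ finite. This sequence is exact, because the kernel of $\sigma\wedge$ is reflexive and agrees with $\OO_X\sigma$ outside a finite set.

The part of $S$ in the smooth locus has length $c_2(G)$. The remaining part contains $W$, since $I_S\subset I_W$. Therefore $l_S\ge c_2(G)+l_W$. As $\Delta(E)=4l_S-L^2$, we conclude that
\[\Delta(G)=4c_2(G)-L^2+e(W)\le\Delta(E)-4l_W+e(W).\qedhere\]
\end{proof}

For $E=E_\xi$, the map to $L$ in \eqref{eq:ext} is the wedge product with a section. Hence $W\subset T(\xi)$, and
\begin{equation}\label{eq:G}
\Delta(G)\le4l_{T(\xi)}+4C_{T(\xi)}-L^2.
\end{equation}

\begin{corollary}\label{cor:N}
Let $T=T(\xi)$. For every saturated rank one subsheaf of $E_\xi$,
$$N^2\ge L^2-4l_T-4\min(C_T,\beta_X).$$
\end{corollary}

\begin{proof}
Write the subsheaf as $E_1=\OO_X(A)$. The quotient $E_\xi/E_1$ has finite colength in $L(-A)$, so its discriminant is at least $\Delta(\OO_X(-A))$. By \eqref{eq:add} and \eqref{eq:beta} we get $\Delta(E_\xi)\ge-4\beta(A)-N^2$. With \eqref{eq:disc}, this gives the bound involving $\beta_X$.

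Now let $G_1\subset G$ be the saturated subsheaf with the same generic fibre as $E_1$, and put $N_Y=2c_1(G_1)-c_1(G)$. Torsion-free sheaves of rank one on $Y$ have nonnegative discriminant, so \eqref{eq:add} gives $N_Y^2\ge-\Delta(G)$. Since $\pi_*N_Y=N$, we have $N^2\ge N_Y^2$. It remains to apply \eqref{eq:G}.
\end{proof}

\subsection{Frobenius pullbacks}
This subsection is needed only for Theorem \ref{thm:DB} and Corollary \ref{cor:lci}.

In characteristic zero, we spread out $(X,U,L,\xi)$ and finitely many auxiliary data over a finitely generated subring of the ground field. A \emph{reduction} is a geometric fibre over a closed point of a sufficiently small dense open subset of the base. We choose this subset so that normality, lengths of the given finite schemes, and intersection numbers of the given divisors are preserved. The last of these are computed on a resolution, which is included in the data. Reductions exist in all large characteristics. In positive characteristic, the only reduction is $X$ itself.

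On a reduction of characteristic $p$, let $q$ run over the powers of $p$, and let $\xi^q\in H^1(U,L^{-q})$ be the corresponding Frobenius pullback. We say that $\xi$ has \emph{Frobenius length at most $k$} if on every reduction
$$l_{T(\xi^q)}\le kq^2+O(1)\qquad(q\to\infty).$$
The implied constant may depend on the reduction. The proof of (2) below follows Miyaoka's approach to Bogomolov's inequality \cite{Mi}.

\begin{proposition}\label{prop:frob}
Suppose that $\xi$ has Frobenius length at most $k$.
\begin{enumerate}
\item Every saturated rank one subsheaf of $E_\xi$ satisfies $N^2\ge L^2-4k$.
\item In characteristic zero, if $L^2>4k$, then $E_\xi$ is not slope semistable with respect to any ample line bundle.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The subsheaf is a subbundle outside a finite set, and this remains true on a reduction $X_0$. Its Frobenius pullback defines a saturated subsheaf of $E_{\xi^q}$ with class $qN$. Corollary \ref{cor:N} gives
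$$q^2N^2\ge q^2L^2-4l_{T(\xi^q)}-4\beta_{X_0}.$$
Divide by $q^2$ and let $q\to\infty$.

(2) Suppose $E_\xi$ is semistable. By Flenner's restriction theorem \cite{Fl}, it is semistable on a smooth connected very ample curve $C\subset U$, say of genus $g$. Semistability is open, so it persists on the reductions. Fix a reduction of characteristic $p$.

Consider the first Frobenius pullback of $E_\xi|_C$ that is not semistable, if there is one. By Cartier descent, the canonical connection does not preserve its destabilizing line subbundle. So its two Harder--Narasimhan slopes differ by at most $2g-2$. Each further pullback multiplies this difference by $p$. Put $V_q=E_{\xi^q}\otimes L^{-\lfloor q/2\rfloor}$, whose determinant is $\OO_X$ or $L$. Then the restrictions to $C$ of $V_q$ and $\mathcal Hom(V_q,\omega_X)$ have maximal slope at most $gq/p+O(1)$.

Let $V$ be a reflexive sheaf of rank two with $\mu_{\max}(V|_C)\le b$, where $b\ge0$. Then
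$$h^0(V)\le\sum_{i\ge0}h^0\big(V(-iC)|_C\big)\le2(b+1)^2,$$
because at most $b+1$ terms are nonzero and each is at most $2(b+1)$. By Serre duality, $\chi(V_q)\le4(g/p)^2q^2+O(q)$. On the other hand, \eqref{eq:disc} gives
$$\chi(V_q)=-\tfrac14\Delta(E_{\xi^q})+O(1)\ge\big(\tfrac14L^2-k\big)q^2-O(1).$$
Hence $\frac14L^2-k\le4(g/p)^2$. This is false for large $p$.
\end{proof}

\begin{corollary}\label{cor:lci}
If $X$ is a local complete intersection, in any characteristic, then $\beta_X=0$.
\end{corollary}

\begin{proof}
We claim that any $\xi$ has Frobenius length at most $l_{T(\xi)}$. The reductions are again local complete intersections. Over one of their local rings $R$, write $\xi_x$ as a \v{C}ech class $[w/uv]$, where $\qq=(u,v)$ is a parameter ideal, and put $J=(u,v,w)$. Then $R\xi_x\cong J/\qq$ and $R\xi_x^q\cong J^{[q]}/\qq^{[q]}$. We have $\ell(R/\qq^{[q]})=q^2\ell(R/\qq)$. Dutta's inequality for complete intersections \cite{Du} states that $\ell(R/J^{[q]})\ge q^2\ell(R/J)$. Subtracting proves the claim.

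Let $D$ be a Weil divisor and $M$ a sufficiently ample line bundle. A general section exhibits $M(D)\oplus M(-D)$ as some $E_\xi$. For the subsheaf $M(D)$, equations \eqref{eq:add}, \eqref{eq:beta} and \eqref{eq:disc} give $N^2=L^2-4l_{T(\xi)}-4\beta(D)$. Proposition \ref{prop:frob}(1) now yields $\beta(D)\le0$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Vanishing theorems}
From now on, $U$ is the complement of $Z$ in the smooth locus of $X$. We begin with a form of the duality in \cite[Propositions 4.1 and 4.5]{LT}.

\begin{lemma}\label{lem:dual}
Let $\FF\subset\omega_X$ be a coherent subsheaf equal to $\omega_X$ on the smooth locus. Then
$$H^1(X,\FF\dt L\otimes I_Z)=H^1(X,I_Z\FF\otimes L).$$
If this group vanishes, then $\FF\otimes L$ separates $Z$. If it does not, then there is a nonzero $\xi\in H^1(U,L^{-1})$ with the following property. For every affine open $V$ on which $L$ is trivialized and every $f\in I_Z(V)$, the class $f\xi$ lies in the image of $H^1(V,\mathbb D\FF)\to H^1(V\cap U,\OO)$.
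\end{lemma}

\begin{proof}
The cone of $\FF\dt I_Z\to I_Z\FF$ has cohomology sheaves of finite length, all in negative degrees. This gives the equality. The statement about separation follows, since $\FF\otimes\OO_Z=\FF/I_Z\FF$.

By Serre duality and adjunction, the dual of our group is
$$\Ext^1(I_Z\FF\otimes L,\omega_X)=\Hom(L\otimes I_Z,\mathbb D\FF[1]).$$
Restriction to $U$ maps this space to $H^1(U,L^{-1})$. The map is injective, because a retraction onto $\omega_X$ defined over $U$ extends to $X$ by reflexivity. The last assertion follows by composing with $f\colon\OO_V\to I_Z|_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:dual} with $\FF=\omega_X$. Since $\mathbb D\omega_X=\OO_X$, we obtain $\xi\ne0$ with $T:=T(\xi)\subset Z$. We first find a saturated rank one subsheaf of $E_\xi$ with $N\cdot L>0$.

Suppose $L^2>4(l_Z+C_Z+B_X)$. By \eqref{eq:G} we have $\Delta(G)<-4B_X$. So $G$ has a saturated rank one subsheaf $G_1$ such that $N_Y=2c_1(G_1)-c_1(G)$ has positive degree on an ample class of $Y$. Also $N_Y^2\ge-\Delta(G)>0$, and hence $N_Y\cdot\pi^*L>0$. We take the subsheaf of $E_\xi$ corresponding to $G_1$.

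Suppose instead that $L^2>4(l_Z+C_X)$. Then $\Delta(E_\xi)<-4C_X$, so $E_\xi$ itself has a saturated destabilizing subsheaf. Corollary \ref{cor:N} and the inequality $\beta_X\le C_X$ give $N^2>0$. Again $N\cdot L>0$.

In both cases, Corollary \ref{cor:N} and Lemma \ref{lem:divisor} give a divisor $D$ satisfying \eqref{eq:reider} with the constant $l_T+\min(C_T,\beta_X)$, which is at most $k$. By Lemma \ref{lem:divisor} this constant is positive, so $T$ is nonempty. Since $D$ passes through the points of $T$, it meets $Z$. Finally, $L$ is nef, so a component $C$ of $D$ meeting $Z$ has $L\cdot C\le L\cdot D<2k$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:fujita} and \ref{cor:mult}]
Suppose $D\ne0$ is effective and satisfies \eqref{eq:reider} for $L=H^a$. Then $y=H\cdot D$ is an integer with $1\le y<aH^2/2$. The function $ay-y^2/H^2$ is increasing in this range. By the Hodge index theorem,
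$$k\ge L\cdot D-D^2\ge ay-\frac{y^2}{H^2}\ge a-\frac1{H^2}.$$
This proves the first assertion of Corollary \ref{cor:fujita}. The second follows from the inequality $(t+1/H^2)^2H^2\ge4t$, valid for all $t\geq0$. Corollary \ref{cor:mult} follows in turn, because Proposition \ref{prop:CZ} gives $l_Z+C_Z\le\sum_xk_x$.
\end{proof}

\begin{remark}\label{rem:compare}
In \cite[Theorem 1.2]{LT} one writes $l_Z=l_1+l_2$. With $\alpha_i=C_X+2l_i$, the hypotheses there are $L^2>4(l_Z+C_X)$, $L^2\ge(\alpha_2+1)^2$, and $L\cdot C\ge\max(2\alpha_1,\alpha_2+1)$ for all curves $C$. Suppose $D$ is as in Theorem \ref{thm:main}, and put $y=L\cdot D$. Then $y-D^2>y/2\ge\alpha_1$. Since $\alpha_2+1\le y<L^2/2$, we also have $y-D^2\ge y-y^2/L^2\ge\alpha_2$. Averaging gives $y-D^2>l_Z+C_X\ge k$, which contradicts \eqref{eq:reider}. So Theorem \ref{thm:main} implies their theorem.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:DB}, parts (1) and (2)]
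Let $\pi\colon Y\to X$ be as in Section \ref{sec:DB}. The inclusion $I_Z\pi_*\omega_Y\subset I_Z\omega_X^{DB}$ has finite colength, so after twisting by $L$ it is surjective on $H^1$. We may therefore apply Lemma \ref{lem:dual} with $\FF=\pi_*\omega_Y$. It gives $\xi\ne0$ such that, for every $x\notin U$,
$$I_Z\cdot\xi_x\subset P_x:=\operatorname{im}\big((R^1\pi_*\OO_Y)_x\to H^2_x(\OO_X)\big).$$
These inclusions amount to finitely many identities between \v{C}ech cochains, so they persist on the reductions. The same is true of the vanishing of $\xi_x$ for $x\notin T(\xi)$. For each $x\in Z$ we also spread out a parameter ideal $\qq$ of colength $e_x$.

Work on a reduction, with local ring $(R,\mm)$ at $x$. The module $P_x$ has finite length and is stable under Frobenius. Hence $I_Z^{[q]}\xi^q_x\subset P_x$, and
$$\ell(R\xi_x^q)\le\ell(R/I_Z^{[q]})+\ell(P_x).$$
The first term on the right vanishes if $x\notin Z$. If $x\in Z$, pulling back a composition series of $R/I_Z$ by Frobenius gives
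$$\ell(R/I_Z^{[q]})\le l_x\,\ell(R/\mm^{[q]})\le l_x\,\ell(R/\qq^{[q]})=e_xl_xq^2.$$
Thus $\xi$ has Frobenius length at most $k':=\sum_{x\in Z\cap T(\xi)}e_xl_x\le k$.

By Proposition \ref{prop:frob}, the sheaf $E_\xi$ has a saturated destabilizing subsheaf, and $N^2\ge L^2-4k'>0$. Hence $N\cdot L>0$. Lemma \ref{lem:divisor} gives $D$ satisfying \eqref{eq:reider}, and shows that $k'>0$. So $Z$ meets $T(\xi)$, and therefore meets $D$. This proves (1). Part (2) follows exactly as Corollary \ref{cor:fujita} did.
\end{proof}

\subsection{Optimality}
In each example we blow up points on a curve until it has degree one for some polarization. This device is familiar from Miranda's examples of small Seshadri constants \cite[Example 5.2.1]{Laz}.

\begin{lemma}\label{lem:ample}
Let $D$ be a prime $\QQ$-Cartier divisor on $X$ with $D^2<0$. Suppose some Cartier divisor $F$ has $F\cdot D=1$. Then there are ample line bundles $H$ with $H\cdot D=1$ and $H^2$ arbitrarily large.
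\end{lemma}

\begin{proof}
Choose an ample Cartier divisor $H_0$ and $i>0$ such that $iD$ is Cartier and $(H_0+iD)\cdot D=0$. For large $n$ the divisor $F+nH_0$ is ample. Then $H=(F+nH_0)+niD$ has degree one on $D$ and positive degree on every other curve. Moreover $H^2=H\cdot(F+nH_0)+ni\ge ni$. The Nakai--Moishezon criterion shows that $H$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}, parts (1) and (2)]
Fix integers $d\ge4$, $s\ge1$ and $t\ge0$, and put $m=\lfloor d/2\rfloor$. Let $\Gamma\subset\PP^1\times\PP^1$ be the graph of a separable map of degree $m$, so that $\Gamma^2=2m$. Choose $s$ rulings $A_1,\dots,A_s$, each meeting $\Gamma$ transversally in $m$ points. Blow up $d$ points on each $A_i\setminus\Gamma$ and $n$ points on $\Gamma\setminus\bigcup A_i$, where $n$ is the least integer greater than $2m+sm^2/d$. Call the result $Y$, and use the same letters for strict transforms.

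By Artin's criterion \cite{Ar}, the disjoint smooth rational curves $A_i$ can be contracted by a morphism $\pi\colon Y\to X$ to a projective normal surface. Their images are rational singularities of multiplicity $d$. The curve $D=\pi(\Gamma)$ is $\QQ$-Cartier, and
$$D^2=\Gamma^2+sm^2/d=2m-n+sm^2/d\in[-1,0).$$
The exceptional curve over one of the $n$ points is Cartier on $X$ and meets $D$ once. Lemma \ref{lem:ample} therefore gives ample line bundles $H$ with $H\cdot D=1$.

Let $Z$ be the reduced scheme consisting of the $s$ singular points and $t$ other points of $D$. Then $l_Z=s+t$ and $C_Z=s(d/4-1)$. The set $S=\Gamma\cap\pi^{-1}(Z)$ has $sm+t$ points. We claim that the evaluation map
$$\omega_X=\pi_*\omega_Y\to\pi_*(\omega_Y|_S)$$
is surjective. Indeed, $R^1\pi_*\omega_Y(-\sum A_i)=0$, because this line bundle is $\pi$-nef and the singularities are rational. Furthermore, $\omega_Y|_{A_i}\cong\OO_{\PP^1}(d-2)$ separates any $m\le d-1$ points. This proves the claim.

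The evaluation map factors through $\omega_X\otimes\OO_Z$. So if $\omega_X\otimes H^a$ separates $Z$, then the restriction of $\omega_Y\otimes\pi^*H^a$ to $\Gamma\cong\PP^1$ separates $S$. This restriction has degree $a-2-\Gamma^2$, whence
$$a\ge\Gamma^2+sm+t+1=(D^2+1)+\frac{sm(d-m)}d+t\ge\frac{sm(d-m)}d+t.$$
If $d$ is even, the right side equals $l_Z+C_Z$. If $d$ is odd and $s=1$, it equals $l_Z+C_Z-\frac1{4d}$. In that case we still get $a\ge l_Z+C_Z$, since both numbers lie in $\frac14\ZZ$. For (1) take $(d,s,t)=(4c+4,1,l-1)$, and for (2) take $(d,s,t)=(e,l,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}, part (3)]
Choose $D$ with $\beta(D)=\beta_X$. After adding a sufficiently ample Cartier divisor, we may assume that $D^2>0$ and that $|D|$ embeds the smooth locus of $X$. By Bertini's theorem we may then take $D$ to be prime. Let $X'$ be the blow-up of $\lfloor D^2\rfloor+1$ points of $D$ that are smooth on both $D$ and $X$, and replace $D$ by its strict transform. Now $-1\le D^2<0$, and still $\beta(D)=\beta_X$. Lemma \ref{lem:ample} gives $H$ with $H\cdot D=1$.

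The sheaf $\mathcal N=\OO_{X'}(D)/\OO_{X'}$ is torsion-free of rank one on the integral curve $D$. By the definition of $\beta$,
$$\chi(\mathcal N)-\chi(\OO_D)=D^2+\beta_X.$$
For every sufficiently large $a$ there is a nonzero, hence injective, map $\mathcal N\otimes H^{-a}\to\OO_D$. Its image is the ideal of a finite subscheme $Z\subset D$ of length $l=a-D^2-\beta_X$. Thus $a$ is the largest integer less than $l+\beta_X$, and every sufficiently large $l$ occurs.

By construction there is a surjection $H^a\otimes I_Z\to\mathcal N$. For large $a$ we have
$$\Hom(H^a\otimes I_Z,\OO_{X'}(D))=H^0(H^{-a}(D))=0,$$
so this surjection has nonzero image in $\Ext^1(H^a\otimes I_Z,\OO_{X'})$. By the duality in the proof of Lemma \ref{lem:dual}, $H^1(I_Z\omega_{X'}\otimes H^a)\ne0$. But $H^1(\omega_{X'}\otimes H^a)=0$ by Serre vanishing. Hence $\omega_{X'}\otimes H^a$ does not separate $Z$.
\end{proof}

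\begin{proof}[Proof of Theorem \ref{thm:DB}, part (3)]
Put $\mu=e(l+2)-1$. Let $X_0\to\PP^2$ be the cyclic cover
$$z^e=w(u^\mu+v^\mu).$$
It is normal, because the branch curve is reduced. We use affine coordinates with $w=1$. The point $x$ over the origin has multiplicity $e$. Let $Z$ be the subscheme of length $l$ with ideal $(u^l,v,z)$.

The curve $D=\{v=0\}$ is integral, has one branch at $x$, and satisfies $D^2=e$. Both $D$ and $X_0$ are smooth at every point of $D$ other than $x$. The curve $D$ has a single point $p$ with $w=0$, and $u|_D$ has a pole of order $e$ there. Blow up $p$, and then the point over $p$ on the strict transform of $D$, for a total of $e+1$ blow-ups. Call the result $X$, and keep the names $D$ and $p$. Now $D^2=-1$.

Let $\Lambda$ be the group of Cartier divisors on $X$ supported over $\{w=0\}$. They meet $D$ only at $p$. The group $\Lambda$ contains $D_\infty:=D-\operatorname{div}(v)$, and it contains ample divisors $H_0$ with $H_0^2$ arbitrarily large. Put
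$$H=H_0+(H_0\cdot D-1)D_\infty\in\Lambda.$$
Since $D_\infty\sim D$, the argument of Lemma \ref{lem:ample} shows that $H$ is ample, with $H\cdot D=1$ and $H^2\ge H_0^2$.

For $\theta\in\omega_{X,x}$ define
$$\lambda(\theta)=\operatorname{res}_x\big(u^{-l}\Res_D(\theta/v)\big),$$
where the outer residue is taken on the normalization of $D$. This functional kills $v\,\omega_{X,x}$. It also kills $u^l\omega_{X,x}$, because $\Res_D(\theta/v)$ is a local section of $\omega_D$. Give $u,v,z$ the weights $e,e,\mu$. Then $\lambda$ vanishes on homogeneous forms of weight different from $e(l+1)$. A homogeneous $2$-form of weight $i$ has order $i-1$ along the exceptional divisor of the weighted blow-up. Since sections of $\omega_X^{DB}$ have at most logarithmic poles, $\omega_{X,x}^{DB}$ is generated by forms of nonnegative weight. As $\mu>e(l+1)$, it follows that $\lambda$ kills $z\,\omega^{DB}_{X,x}$. So $\lambda$ descends to $\omega_X^{DB}\otimes\OO_Z$. It is nonzero there, since $u^{l-1}du\wedge dv$ is regular on a resolution and $\lambda(u^{l-1}du\wedge dv)=\pm e$.

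Finally, let $a=el-1$, and let $\theta$ be a global section of $\omega_X(aH)$, viewed as a rational $2$-form. On $D\setminus\{x\}$, the form $\Res_D(\theta/v)$ is regular except for a pole at $p$ of order at most $(aH-D_\infty)\cdot D=el$. Therefore $u^{-l}\Res_D(\theta/v)$ is regular on $D\setminus\{x\}$, and the residue theorem gives $\lambda(\theta)=0$. Hence $\omega_X^{DB}\otimes H^a$ does not separate $Z$.
\end{proof}

\end{document}
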